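\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hy}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\nat}{\natural}
\newcommand{\cone}{/\!/}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}

\title{Cyclic homology as sheaf cohomology in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{0. Introduction}

This paper is about the noncommutative infinitesimal cohomology of Corti\~nas \cite{C1,C2}, that is, about higher limits over the nilpotent extensions $B\twoheadrightarrow A$ of an associative algebra $A$. The main theorem of \cite{C2} states that over a field of characteristic zero
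\[
H^*_{inf}(A,O/[O,O])\cong HP_*(A).\tag{1}
\]
We compute the left hand side in every characteristic. Over a field of characteristic $p$, the Frobenius twists $A_\nat^{(r)}$ of $A_\nat=A/[A,A]$ form a tower under the $p$-th power map. For every algebra $A$ we obtain (Theorem 3.0)
\[
H^i_{inf}(A,O/[O,O])=
\begin{cases}
\lim_r A_\nat^{(r)}& i=0,\\
\lim^1_r A_\nat^{(r)}& i=1,\\
0& i\ge2.
\end{cases}\tag{2}
\]
For a flat algebra over an arbitrary commutative ring, and all $i\ge3$, there is an exact sequence (Theorem 4.0)
\[
0\to\Ext_\Z(\Q,HP_{i+1}(A))\to H^i_{inf}(A,O/[O,O])\to\Hom_\Z(\Q,HP_i(A))\to0.\tag{3}
\]
So for flat algebras, (1) holds in all degrees $\ge3$ if and only if $HP_*(A)$ is a rational vector space. The bound $3$ is sharp. Over $\Z$ we can drop flatness and treat all degrees. For every ring $A=R/I$, with $R$ free,
\[
\Hy_{inf}(A,O/[O,O])\simeq\holim_{m,n}E_m(R/I^n),\tag{4}
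\]
where $E_m$ is an explicit subcomplex of the truncated Cuntz--Quillen complex, defined by divisibility by $m$ (Theorem 4.1).

We also prove the integral form of the $K$-theoretic theorem of \cite{C2}. For every commutative ground ring and every algebra $A$, the cyclotomic trace fits in a fibration sequence of spectra (Theorem 5.0)
\[
\Hy_{inf}(A,K)\to K(A)\to TC(A).\tag{5}
\]
Thus topological cyclic homology can be recovered from the $K$-theory of the nilpotent extensions of $A$.

The versions of (5) in \cite{C1,C2} have negative cyclic homology in place of $TC$, and concern either rational $K$-theory or $\Q$-algebras. A different universal property of $TC$ under $K$-theory, in terms of $\mathbb A^1$-acyclicity, is explained in \cite{MN}. The vanishing of the higher cohomology of $O/[O,O]$ was conjectured in \cite{C1} and disproved in \cite{C2}; by (2) it holds in characteristic $p$ from degree two on. The commutative prototype of (2) and (4) is Ogus' comparison of infinitesimal cohomology with the unit root part of crystalline cohomology \cite{O}; see \cite{Gr} for its formulation as a limit along Frobenius. Higher limits over free presentations are related to cyclic homology in characteristic zero in \cite{IM}. Our use of Tate cohomology of the edgewise subdivision is taken from Kaledin's noncommutative Cartier isomorphism \cite{Ka} (see also \cite[\S8]{M}). The proof of (5) relies on the Dundas--Goodwillie--McCarthy theorem \cite{DGM} and on the exactness of Tate powers, as used in \cite{NS,R}.

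The computation of $H^*_{inf}(A,O/[O,O])$ remains incomplete in one respect. Over ground rings which are neither fields nor unramified in the sense of 1.0, we treat only flat algebras, and we do not determine the lowest degrees.

Section 1 fixes notation and gives two lemmas on ideals of free algebras. Section 2 contains a vanishing result on which everything else depends. Formula (2) is proved in section 3, formulas (3) and (4) in section 4, and (5) in section 5.

\section*{1. Notations and definitions}

\head{Conventions 1.0}
The ground ring $k$ is commutative and unital. Algebras are associative and not necessarily unital, and $\tilde B=k\oplus B$. Unmarked tensor products are over $k$ and underived. The letter $p$ denotes a prime, and $M[p]$, $M/p$, $M\cone p$ are the kernel, cokernel and cone of multiplication by $p$. The functor $\RHom(\Q,-)$ is taken over $\Z$; it is the homotopy limit of the tower with transition maps $2,3,4,\dots$. We call $k$ \emph{unramified} if it is torsion free and each $k/p$ is a field or zero. Examples are $\Z$, Cohen rings, and all commutative $\Q$-algebras.

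Put $B_\nat=B/[B,B]$, $\Omega^1B=\ker(\tilde B\otimes\tilde B\to\tilde B)$ and $\Omega^1_\nat B=\Omega^1B/[B,\Omega^1B]$. Let $CH(B)$ be the Hochschild mixed complex of $\tilde B$ modulo that of $k$. It defines $HH$, $HC$ and the periodic complex $CP$, with homology $HP$. It has a quotient mixed complex $\Xi(B)$, with $B$ in degree $0$ and $\Omega^1_\nat B$ in degree $1$. The periodic complex of $\Xi(B)$ is the complex $X(B)$ of \cite{CQ}. We write $X^+=\tau_{\le0}X$ as a cochain complex starting in degree zero:
\[
X^+(B):\quad B_\nat\xrightarrow{d}\Omega^1_\nat B\xrightarrow{b}B\xrightarrow{d}\Omega^1_\nat B\xrightarrow{b}\cdots
\]
For a graded algebra, Goodwillie's theorem on derivations (\cite{Go}, \cite[4.1.10]{L}) gives, over any ground ring,
\[
wS=0\quad\text{on the part of weight $w$ of }HC_*.\tag{6}
\]

\head{Infinitesimal cohomology 1.1}
Let $inf(A)$ be the category of surjections of algebras $B\to A$ with nilpotent kernel. A \emph{sheaf} is a functor on $inf(A)$ with values in modules, complexes or spectra. We write $O$ for the sheaf $B\mapsto B$, so that $O_\nat=O/[O,O]$. Put
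\[
\Hy(A,\cF)=\Hy_{inf}(A,\cF)=\holim_{inf(A)}\cF,\qquad H^i(A,\cF)=H^i_{inf}(A,\cF)=\pi_{-i}\Hy(A,\cF).
\]
This functor of $\cF$ preserves fibration sequences and homotopy limits, and it sends a constant sheaf to its value. We call $\cF$ \emph{acyclic} if $\Hy(A,\cF)=0$.

Fix a presentation $A=R/I$, where $R=TV$ is the nonunital tensor algebra of a free module. Put $U^j=V^{\oplus(j+1)}$, so that $Q^j=TU^j$ is the coproduct of $j+1$ copies of $R$. Let $I_j=\ker(Q^j\to A)$, $P^j_n=Q^j/I_j^n$ and $P_n=P^0_n=R/I^n$. As in \cite[\S5]{C1},
\[
\Hy(A,\cF)\simeq\holim_{[j]\in\Delta}\ \holim_n\cF(P^j_n).\tag{7}
\]
Indeed, for $B\in inf(A)$ we have $\operatorname{colim}_n\Hom(P^j_n,B)=S^{j+1}$, where $S$ is the nonempty set of lifts $R\to B$. This simplicial set is contractible, so the diagram $P$ is homotopy initial. Since $O_\nat$ preserves surjections, (7) gives for it the complex of \cite[1.3]{C2}.

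The formation of $P^j_n$ commutes with any base change $k\to k'$. Hence the cohomology of $B\mapsto\cF(k'\otimes B)$ over $k$ is that of $\cF$ for the $k'$-algebra $k'\otimes A$.

\head{Negligible sheaves and weights 1.2}
A sheaf of modules $\cF$ is \emph{negligible} if the tower $\{\cF(P^j_n)\}_n$ is pro-zero for each $j$. Negligible sheaves form a Serre subcategory. By (7), a complex with negligible homology is acyclic. \emph{In sections 3 and 4, assertions about sheaves of modules are made in the quotient by this subcategory.}

Write $U^j=V\oplus V'$, where $V$ is the $0$-th summand and $V'$ is the kernel of the sum map. Give $V$ weight $0$ and $V'$ weight $1$. The ideal $I_j$ is generated by $I$ and $V'$. So $P^j_n$ is graded, with weights $<n$, and its part of weight $0$ is $P_n$. As there are finitely many weights at each level, pro-vanishing can be checked one weight at a time.

The part of weight $w$ of $I_j^n$ is the sum of the $I^{n_0}V'I^{n_1}\cdots V'I^{n_w}$ with $\sum n_i\ge n-w$. For $w>0$ we therefore have a pro-isomorphism
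\[
\{(P^j_n)_\nat\}_{\text{weight }w}\cong\{((V'\otimes\tilde P_n)^{\otimes w})_{C_w}\},\tag{8}
\]
where $C_w$ is the cyclic group. We call a sheaf of modules \emph{rigid} if $\{\cF(P_n)\}\to\{\cF(P_n^j)\}$ is a pro-isomorphism for each $j$. Then $\Hy(A,\cF)=\holim_n\cF(P_n)$, so $H^i(A,\cF)=0$ for $i\ge2$.

\begin{stmt}{Lemma 1.3}
Write $P=\{P^j_n\}_n$ and $U=U^j$. The maps
\[
U\otimes\tilde P\to P,\quad u\otimes a\mapsto ua,\qquad
\tilde P\otimes U\otimes\tilde P\to\Omega^1P,\quad a\otimes u\otimes a'\mapsto a\,du\,a'
\]
are pro-isomorphisms, natural in $[j]$. The bar resolution of $\tilde P$ is homotopy equivalent, as a complex of pro-bimodules, to $\Omega^1P\to\tilde P\otimes\tilde P$. The map $CH(P)\to\Xi(P)$ is a homotopy equivalence for the Hochschild differentials.
\end{stmt}
\begin{proof}
With $Q^j$ in place of $P$ the two maps are isomorphisms. For $P$ they are surjective. Their kernels are pro-zero because $I_j^{n+1}\subset UI_j^n$ and $d(I_j^{2n})\subset I_j^n\,\Omega^1Q^j+\Omega^1Q^j\,I_j^n$. Thus $\Omega^1P\to\tilde P\otimes\tilde P$ is a $k$-split resolution of $\tilde P$ by relatively free pro-bimodules. The rest follows from the comparison theorem for such resolutions.
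\end{proof}

\begin{stmt}{Lemma 1.4}
{\rm(i)} If $A$ is flat, then so are all $I_j^n/I_j^{n+1}$ and all $P^j_n$.

{\rm(ii)} Let $k$ be unramified, $L$ a free module and $G$ a group of permutations of $w$ letters. Then the tower $\{((L\otimes\tilde P_n^j)^{\otimes w})_G[p]\}_n$ is pro-zero.
\end{stmt}
\begin{proof}
(Compare the treatment of ideals of free rings in \cite{GH}.) Write $Q,J,U$ for $Q^j,I_j,U^j$. If $A$ is flat, then
\[
0\to\tilde A\otimes U\otimes\tilde Q\to\tilde A\otimes\tilde Q\to\tilde A\to0
\]
is a flat resolution of right $\tilde Q$-modules. So $J$ is a flat right $\tilde Q$-module. Hence $J^n$ is the $n$-th tensor power of $J$ over $\tilde Q$, and $J^n/J^{n+1}=J^n\otimes_{\tilde Q}\tilde A$ is flat over $\tilde A$. This proves (i).

In (ii) we may assume that $k/p$ is a field. Let $\bar J$ be the image of $J$ in $Q/p$. By what we just saw, $\bar J^n$ is the $n$-th tensor power of $\bar J$ over $\tilde Q$. The kernel of $J^{\otimes_{\tilde Q}n}\to\bar J^n$ is therefore spanned by tensors with a factor in $J\cap pQ$. It follows that $J^n\cap pQ\subset pJ^{n-1}$ for $n\ge2$. As $Q$ is torsion free, the modules $M_n=L\otimes\tilde P^j_n$ have the property that $M_{n+1}[p]\to M_n[p]$ is zero.

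The functor $\Psi(M)=(M^{\otimes w})_G$ preserves free modules and reflexive coequalizers, and commutes with base change. Choose functorial free simplicial resolutions $L_n\to M_n$. Then $\pi_1\Psi(L_n/p)$ surjects onto $\Psi(M_n)[p]$. The simplicial vector space $L_n/p$ has $\pi_1=M_n[p]$ and no higher homotopy. Hence $L_{n+1}/p\to L_n/p$ factors up to homotopy through a constant simplicial vector space. So it induces zero on $\pi_1\Psi$.
\end{proof}

\section*{2. A Poincar\'e lemma}

\begin{stmt}{Proposition 2.0}
Let $G(B,L)$ be a functor of $B\in inf(A)$ and of a $k$-module $L$, with values in complexes or spectra. If $G(B,0)=0$ for all $B$, then $\holim_{j,n}G(P^j_n,U^j)=0$.
\end{stmt}
\begin{proof}
The diagonal of $\Delta\times\Delta$ is homotopy initial, so the limit equals $\holim_{j,n}\holim_{i}G(P^j_n,U^i)$. The coaugmented cosimplicial module $0\to U^\bullet$ has an extra codegeneracy, which discards the $0$-th summand. Every functor preserves this structure. Hence the inner limit is $G(P^j_n,0)=0$.
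\end{proof}

\begin{stmt}{Corollary 2.1}
For any $k$-module $N$, the sheaves $O\otimes N$, $\Omega^1_\nat O\otimes N$ and $CH(O)\otimes N$ are acyclic. The projection $X^+(O)\otimes N\to O_\nat\otimes N$ induces an equivalence on $\Hy$.
\end{stmt}
\begin{proof}
By Lemma 1.3, both $P$ and $\Omega^1_\nat P$ are pro-isomorphic to $U\otimes\tilde P$, naturally in $[j]$. Apply Proposition 2.0 to $L\otimes\tilde B\otimes N$. The same lemma then gives the assertion about $CH$. The kernel of the projection is the homotopy limit of its bounded quotients, whose terms are acyclic.
\end{proof}

For $N=k$ a field of characteristic zero, the first assertion is contained in \cite[2.3, 5.5]{C2}.

\section*{3. Characteristic $p$}

For a module $M$ over a commutative $\mathbb F_p$-algebra $k$, let $M^{(r)}$ be its base change along the $r$-th power of Frobenius. For an algebra $B$ we have the linear maps $F:B_\nat^{(r+1)}\to B_\nat^{(r)}$, $\lambda\otimes a\mapsto\lambda\otimes a^p$.

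\begin{stmt}{Theorem 3.0}
Let $k$ be an $\mathbb F_p$-algebra and $A$ a flat $k$-algebra.

{\rm(i)} $H^i(A,O_\nat\otimes N)=0$ for every $k$-module $N$ and every $i\ge2$.

{\rm(ii)} If $k$ is a field, then $\Hy(A,O_\nat)\simeq\holim_rA_\nat^{(r)}$.
\end{stmt}

The proof uses the next proposition, in which bars denote reduction modulo $p$.

\begin{stmt}{Proposition 3.1}
Consider the following two cases.

{\rm(a)} $k$ is an $\mathbb F_p$-algebra, $A$ is flat, and $N$ is any $k$-module.

{\rm(b)} $k$ is unramified, $\bar k\neq0$, $A$ is arbitrary, and $N=k$.

\noindent The map $F:\bar O_\nat^{(1)}\otimes N\to\bar O_\nat\otimes N$ is surjective on cohomology in case {\rm(a)}, and bijective on cohomology in case {\rm(b)}. In case {\rm(b)}, moreover, $F$ is an isomorphism onto the kernel of $d:\bar O_\nat\to\Omega^1_\nat\bar O$, and there is an isomorphism
\[
\gamma:HH_1(\bar O)^{(1)}\to HH_1(\bar O)/d\bar O,\qquad \gamma(1\otimes a^{e-1}da)=u_e\,a^{pe-1}da\quad(e\ge1),
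\]
where $u_e\in\bar k^\times$ does not depend on $a$.
\end{stmt}
\begin{proof}
For an algebra $B$, let $Y_\bullet$ be the $p$-fold edgewise subdivision of the reduced cyclic module of $\tilde B$, tensored with $N$. Thus $Y_q$ is $(\tilde B^{\otimes(q+1)})^{\otimes p}\otimes N$ modulo the summand $N$, and $C_p$ permutes the $p$ blocks cyclically. We regard mixed complexes as complexes with an action of the circle $\T$ \cite{H}. The chain complex $Y$ is then a model for $CH(B)\otimes N$ with the action of $C_p\subset\T$ \cite[\S1]{BHM}. For any complex $M$ with $\T$-action there is a natural equivalence $M^{tC_p}\simeq M^{t\T}\cone p$ \cite[IV.4.12]{NS}. So we have a natural map
\[
Y^{tC_p}\to(\Xi\otimes N)^{tC_p}\simeq D:=(X\otimes N)\cone p.
\]
Let $\cT_s$ be the realization of $[q]\mapsto\tau_{\ge s}(Y_q^{tC_p})$, and let $\beta_s:\cT_s\to D$ be the induced map. The cofiber of $\cT_{s+1}\to\cT_s$ is $\Phi_s[s]$, where $\Phi_s$ is the chain complex of $[q]\mapsto\hat H^{-s}(C_p,Y_q)$.

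\emph{Step 1: the layers $\Phi_s$.} Let $M$ be a flat module over an $\mathbb F_p$-algebra. Compute Tate cohomology with the standard periodic complex. Then $x\otimes\nu\mapsto x^{\otimes p}\otimes\nu$ induces isomorphisms
\[
M^{(1)}\otimes N\cong\hat H^i(C_p,M^{\otimes p}\otimes N)\qquad(i\in\Z).
\]
For free $M$ this is seen by splitting the standard basis of $M^{\otimes p}$ into fixed points and free orbits. The flat case follows by taking filtered colimits. For $M=\tilde B^{\otimes(q+1)}$ these maps commute with the simplicial operators, as one checks on $x=a_0\otimes\dots\otimes a_q$. In case (a), Lemma 1.4(i) now gives $\Phi_s\cong CH(O^{(1)})\otimes N$ for all $s$.

In case (b), $Y_q$ has no $p$-torsion by Lemma 1.4(ii), so there are exact sequences
\[
0\to\hat H^i(C_p,Y_q)\to\hat H^i(C_p,\bar Y_q)\to\hat H^{i+1}(C_p,Y_q)\to0.
\]
For $i=0$ the first map is onto, because $\bar x^{\otimes p}$ lifts to the invariant $x^{\otimes p}$. Hence $\Phi_s\cong CH(\bar O^{(1)})$ for even $s$, and $\Phi_s=0$ for odd $s$.

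In both cases $\Phi_s$ has the form $CH(O)\otimes N'$. By Lemma 1.3 and Corollary 2.1, it is acyclic and has homology only in degrees $0$ and $1$. Since $\cT_t$ is $t$-connective, $\cT_s=\holim_t\cT_s/\cT_t$. So $\cT_s$ is acyclic too.

\emph{Step 2: the cofiber of $\beta_s$ has homology only in degrees $\le s$.} First we bound the complex of strict coinvariants $Y_{C_p}$. Up to a constant summand, it is obtained by applying the functor
\[
M\mapsto\big((M\otimes_{\tilde P}\dots\otimes_{\tilde P}M)_\nat\big)_{C_p}\otimes N\qquad(p\text{ factors})
\]
degreewise to the simplicial bar resolution of $\tilde P$. Here $\nat$ is the quotient by commutators with $\tilde P$. By Lemma 1.3 and the Dold--Kan correspondence, the bar resolution is simplicially homotopy equivalent to $[q]\mapsto(\tilde P\otimes\tilde P)\oplus(\Omega^1P)^{\oplus q}$. A tensor with $p$ factors involves at most $p$ of the last $q$ summands, so it is degenerate if $q>p$. Therefore $H_i(Y_{C_p})=0$ for $i>p$.

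For a $C_p$-module $L$ we have $\tau_{\ge2}(L^{tC_p})\simeq(\tau_{\ge1}L_{hC_p})[1]$. Hence the cofiber of $\cT_2\to Y_{hC_p}[1]$ is $Y_{C_p}[1]$. The map $Y_{hC_p}\to(\Xi\otimes N)_{hC_p}$ is a quasi-isomorphism, by Lemma 1.3 and the homotopy orbit spectral sequence. The fiber of $D\to(\Xi\otimes N)_{hC_p}[1]$ is $(\Xi\otimes N)^{hC_p}$, which lives in degrees $\le1$. Together these facts show that $\beta_2$ is an isomorphism on $H_i$ for all large $i$.

Periodicity of Tate cohomology identifies $\beta_{s+2}$ with $\beta_s[2]$. So for fixed $i$, the map $\beta_{s'}$ is an isomorphism on $H_i$ for all even $s'\ll0$. The cofiber of $\cT_s\to\cT_{s'}$ is built from the $\Phi_t[t]$ with $t<s$, so it has homology in degrees $\le s$. This proves the assertion. In case (b), since $\Phi_{-1}=0$, the cofiber of $\beta_0$ even has homology in degrees $\le-1$.

\emph{Step 3: the map $F$.} By Steps 1 and 2, $\Hy(A,D)$ has homotopy only in degrees $\le s$, for every $s$. So $D$ is acyclic. As $\cT_0$ is acyclic and $\tau_{\ge1}\beta_0$ is a quasi-isomorphism, the first of the maps
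\[
\bar O_\nat^{(1)}\otimes N=H_0(\cT_0)\to\tau_{\le0}D\to X^+(\bar O)\otimes N\to\bar O_\nat\otimes N
\]
induces an equivalence on $\Hy$. So does the third, by Corollary 2.1. The second is a split surjection of complexes in case (a). It is a quasi-isomorphism in case (b), by Lemma 1.4(ii). By naturality, the composite is induced by the equivariant map $Y\to H_0(Y)=O_\nat\otimes N$, which is multiplication on $Y_0$. It sends the class of $a^{\otimes p}\otimes\nu$ to $a^p\otimes\nu$, so it is $F$. This proves the first assertion.

In case (b), $\beta_0$ is an isomorphism on $H_0$ and $H_1$. The isomorphism on $H_0$ is the assertion about $\ker d$. As $\Phi_1=0$, we also get isomorphisms
\[
HH_1(\bar O)^{(1)}\leftarrow H_1(\cT_0)\to H_1X(\bar O)=HH_1(\bar O)/d\bar O,
\]
which define $\gamma$. Both arrows are natural transformations on all $k$-algebras, and they respect gradings if the twist multiplies degrees by $p$. On $xk[x]$ they are bijective, by the case $A=R=xk[x]$, $I=0$. There the part of degree $pe$ is one dimensional, which gives the stated formula for $a=x$. The general formula follows by applying the homomorphism $x\mapsto a$.
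\end{proof}

\begin{proof}[Proof of Theorem 3.0]
Let $B\in inf(A)$ have kernel $J$, with $J^{p^e}=0$. The map $B_\nat^{(r)}\otimes N\to A_\nat^{(r)}\otimes N$ is onto, and its kernel is spanned by the images of $J^{(r)}\otimes N$. These kernels are killed by $F^e$, so they form a pro-zero tower. Hence the sheaf $\holim_rO_\nat^{(r)}\otimes N$ is constant, and
\[
\holim_r\Hy(A,O_\nat^{(r)}\otimes N)\simeq\holim_rA_\nat^{(r)}\otimes N.\tag{9}
\]
Apply Proposition 3.1(a) to the algebras $A^{(r)}$, using base change as in 1.1. It shows that the transition maps on the left are surjective on each $H^i$. So $H^i(A,O_\nat\otimes N)$ is a quotient of the $i$-th cohomology of (9), which vanishes for $i\ge2$. This proves (i).

If $k$ is a field, choose a Cohen ring $\Lambda$ with $\Lambda/p=k$. Regard $A^{(r)}$ as a $\Lambda$-algebra. By Proposition 3.1(b) and base change, the transition maps on the left of (9) are equivalences. This proves (ii).
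\end{proof}

\section*{4. Periodic homology over a general ground ring}

Put $\hat X=\lim_nX(R/I^n)$. For $m\ge1$, let $E_m(B)\subset X^+(B)$ be the subcomplex
\[
Z_m(B)\xrightarrow{d}m\,\Omega^1_\nat B\xrightarrow{b}mB\xrightarrow{d}m\,\Omega^1_\nat B\to\cdots,\qquad
Z_m(B)=\{a\in B_\nat:da\in m\,\Omega^1_\nat B\}.
\]
This is a variant of the d\'ecalage of Berthelot and Ogus \cite{BO}. We order the integers $m$ by divisibility, so that the $E_m$ form an inverse system under inclusion.

\begin{stmt}{Theorem 4.0}
Assume that $A$ is flat or that $k$ is unramified. Then
\[
H^i(A,O_\nat)\cong H^i\RHom(\Q,\hat X)\qquad(i\ge3).
\]
If $A$ is flat, then $\RHom(\Q,\hat X)\simeq\RHom(\Q,CP(A))$, and so {\rm(3)} holds.
\end{stmt}

\begin{stmt}{Theorem 4.1}
If $k$ is unramified, then $\Hy(A,O_\nat)\simeq\holim_{m,n}E_m(R/I^n)$ for every $k$-algebra $A=R/I$.
\end{stmt}

Both proofs use the following observation.

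\begin{stmt}{Lemma 4.2}
For any $k$ and $A$, multiplication by $w$ is the zero pro-map on the part of weight $w$ of $\{H_*X(P^j_n)\}_n$.
\end{stmt}
\begin{proof}
By Lemma 1.3, $\{HC_i(P^j_n)\}$ is pro-isomorphic to $\{H_iX(P^j_n)\}$ for $i\ge1$. Under this isomorphism $S$ is the periodicity of $X$. Now use (6).
\end{proof}

\begin{proof}[Proof of Theorem 4.0]
Write $\Hy=\Hy(A,O_\nat)$ and consider the fibration sequence
\[
\RHom(\Q,\Hy)\to\Hy\to\prod_p\holim_r\Hy\cone p^r.\tag{10}
\]
We first show that the last term has no cohomology in degrees $\ge2$. Under either hypothesis, $A/p$ is flat over $k/p$. By Theorem 3.0(i), the sheaves $O_\nat/p$ and $O_\nat\otimes k[p]$ have no cohomology in degrees $\ge2$.

The same is true of $O_\nat[p]$. If $k$ is unramified, this sheaf is rigid by (8) and Lemma 1.4(ii). If $A$ is flat, the right side of (8) is a tower of flat modules, by Lemma 1.4(i) and Lazard's theorem. Then $O_\nat\otimes k[p]\to O_\nat[p]$ is a pro-isomorphism in positive weights, so its kernel and cokernel are rigid.

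It follows that $H^i(\Hy\cone p)=0$ for $i\ge2$. By induction the same holds for $\Hy\cone p^r$, and the transition maps are surjective on $H^1$. So the last term of (10) has no cohomology in degrees $\ge2$, and $H^i\RHom(\Q,\Hy)\cong H^i(\Hy)$ for $i\ge3$.

By Corollary 2.1 and (7),
\[
\RHom(\Q,\Hy)\simeq\holim_{[j]}\RHom(\Q,\holim_nX^+(P^j_n)).
\]
The weights of $X^+(P^j_n)$ are at most $n$. By Lemma 4.2, a suitable transition map into level $n$, multiplied by $n!$, kills the homology of positive weight. So only weight $0$ contributes, and the cosimplicial object is constant with value $\RHom(\Q,\holim_nX^+(P_n))$. This is a homotopy limit over a double tower, which has a cofinal single tower. The fiber of $X\to X^+$ has homology in degrees $\ge1$, so its limit is connective. Thus we may replace $X^+$ by $X$ in cohomological degrees $\ge1$. This proves the first assertion.

By Lemma 1.3, $\holim_nCP(P_n)\simeq\hat X$: the corresponding statement holds for the cyclic complexes, and $CP$ is their limit along $S$. Now let $A$ be flat. We use the argument of \cite{Go}. The $I$-adic filtration of $P_n$ induces a complete filtration of $CP(P_n)$. By Lemma 1.4(i), its $w$-th quotient is the part of weight $w$ of $CP(\operatorname{gr}P_n)$. For $w=0$ this is $CP(A)$. For $w>0$ its homology is killed by $w^2$, by (6) and the Milnor sequence, so $\RHom(\Q,-)$ vanishes on it. Hence $\RHom(\Q,CP(P_n))\simeq\RHom(\Q,CP(A))$ for all $n$. Finally, (3) is the universal coefficient sequence for $\RHom(\Q,CP(A))$.
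\end{proof}

\begin{proof}[Proof of Theorem 4.1]
The proof has two parts. In the first we show that $X^+/E_m$ is acyclic. Its terms of positive degree are acyclic by Corollary 2.1, so it is enough to treat $O_\nat/Z_m$. This sheaf is the image of $d$ in $\Omega^1_\nat O/m$, so we may assume that $m=p^r$ and that $k/p$ is a field.

Write $Z(r)=Z_{p^r}$. By Lemmas 1.3 and 1.4(ii), $O$ and $\Omega^1_\nat O$ have no $p$-torsion. Hence $pa\in Z(r+1)$ if and only if $a\in Z(r)$. We claim that
\[
Z(r)\ \text{is spanned by the elements}\ p^ia^{p^{r-i}}\qquad(0\le i\le r,\ a\in O).\tag{11}
\]
For smooth commutative algebras this is part of the higher Cartier isomorphism \cite{IR}. The listed elements lie in $Z(r)$, because $d(a^e)=e\,a^{e-1}da$ in $\Omega^1_\nat$. The claim is trivial for $r=0$.

Assume (11) for $r$. The following chase takes place in the quotient category of 1.2; concretely, each step lowers the level $n$ by an amount independent of the element. Let $z\in Z(r+1)$, and write $z=\sum\lambda_\alpha a_\alpha^{p^r}+z'$, where $z'$ is a combination of the generators with $i>0$. The element $p^{-r}dz$ vanishes modulo $p$, so in $HH_1(\bar O)$ we have
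\[
\sum\bar\lambda_\alpha a_\alpha^{p^r-1}da_\alpha+\omega=0,
\]
where $\omega$ is a combination of forms $a^{p^s-1}da$ with $s<r$.

Let $c:HH_1(\bar O)\to HH_1(\bar O)^{(1)}$ be the projection modulo $d\bar O$ followed by $\gamma^{-1}$. It kills $da$. For $s>0$ it sends $a^{p^s-1}da$ to $1\otimes a^{p^{s-1}-1}da$, up to a unit independent of $a$. Frobenius twisting is exact over a field, so we can apply $c$ and its twists $r$ times. This kills $\omega$ and gives $\sum\bar\lambda_\alpha\otimes da_\alpha=0$ in $HH_1(\bar O)^{(r)}$. By Proposition 3.1(b), $\sum\bar\lambda_\alpha\otimes a_\alpha$ lies in $F(\bar O_\nat^{(r+1)})$. Applying $F^r$, we find that $\bar z$ is a combination of $p^{r+1}$-th powers. After subtracting a lift of this combination, $z$ lies in $Z(r+1)\cap pO_\nat=pZ(r)$. This proves (11).

By (11) we have exact sequences
\[
0\to O_\nat/Z(r-1)\xrightarrow{p}O_\nat/Z(r)\to\bar O_\nat/F^r(\bar O_\nat^{(r)})\to0.
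\]
The map $F^r$ is injective by Proposition 3.1(b). It is bijective on cohomology by the proof of Theorem 3.0(ii), applied to $A/p$. So the last term is acyclic, and by induction so is $O_\nat/Z(r)$. This finishes the first part.

Together with Corollary 2.1, the first part gives
\[
\Hy(A,O_\nat)\simeq\holim_m\Hy(A,E_m)\simeq\holim_{[j]}\holim_{m,n}E_m(P^j_n).
\]
In the second part we show that, in each weight $w>0$, the system $\{H^iE_m(P^j_n)\}_{m,n}$ is pro-zero. The cosimplicial object above is then constant, and the theorem follows.

We have $H^0E_m=H_0X\subset O_\nat$. In weight $w$ this tower is killed by $w$, by Lemma 4.2. The tower (8) has no $w$-torsion, by Lemma 1.4(ii). So $H^0E_m$ is pro-zero in weight $w$.

Let $i>0$. The terms of $X^+$ of positive degree have no $m$-torsion, so the chain map $m:X^+\to E_m$ is surjective on $H^i$. The composite of $mw:X^+\to E_{mw}$ with the inclusion $E_{mw}\subset E_m$ is $w$ times this chain map. By Lemma 4.2, $H^iE_{mw}\to H^iE_m$ is therefore the zero pro-map in weight $w$.
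\end{proof}

\head{Remark 4.3}
If $k$ is a field of characteristic zero, then $E_m=X^+$, and Theorem 4.1 gives (1) in all positive degrees. In degree zero it gives $\lim_nH_0X(R/I^n)$. This is the quotient of $HP_0(A)$ by the Milnor term $\lim^1_nH_1X(R/I^n)$, which we do not claim to be zero.

\head{Examples 4.4}
Let $k=\Z$. For $A=\Z$, sequence (3) gives $H^i(A,O_\nat)=\Ext(\Q,\Z)$ for odd $i\ge3$, and $0$ for even $i\ge4$.

For $A=R=x\Z[x]$, the complex $X(R)$ has no even homology. Its odd homology is $H=\bigoplus_{e\ge1}\Z/e$, with generators $\xi_e=x^{e-1}dx$. We have $H^1E_m=mH$ and $H^2E_m=0$, so Theorem 4.1 gives
\[
H^2(A,O_\nat)={\lim_m}^1\,mH=(\lim_mH/mH)/H.
\]
The class of $\sum_{r\ge1}p^{r-1}\xi_{p^r}$ has order $p$ in this group. The outer terms of (3) are rational vector spaces, so (3) fails for $i=2$.

\section*{5. The cyclotomic trace}

For $E=K$, $THH$ or $TC$, we define $E(B)$ as the fiber of $E(\tilde B)\to E(k)$. This is the usual spectrum when $B$ is unital. Here $THH$ is taken over the sphere spectrum, and $TC$ is integral topological cyclic homology. We use two known theorems. By \cite[Corollary 1.5 and \S II.6]{NS}, there is a natural fibration sequence
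\[
TC\to THH^{h\T}\to\prod_p\big(THH^{tC_p}\big)^{h\T}.\tag{12}
\]
By \cite[Theorem 7.0.0.2]{DGM}, the fiber $K^{inf}$ of the cyclotomic trace $K\to TC$ is \emph{nil-invariant}: it sends surjections with nilpotent kernel to equivalences.

\begin{stmt}{Theorem 5.0}
Let $k$ be any commutative ring and $A$ any $k$-algebra. Then $\Hy(A,TC)=0$, and
\[
\Hy(A,K)\to K(A)\to TC(A)
\]
is a fibration sequence of spectra.
\end{stmt}

For $k=\Q$ the last term of (12) vanishes, and $TC$ is negative cyclic homology. This is the case considered in \cite[Theorem 5.0]{C2}.

\begin{stmt}{Corollary 5.1}
Let $E$ be a nil-invariant functor from $k$-algebras to spectra. Then the space of natural transformations $E\to TC$ is contractible. Hence every natural transformation $E\to K$ factors through $K^{inf}$, uniquely up to a contractible choice.
\end{stmt}
\begin{proof}[Proof of Corollary 5.1]
Let $\mathcal N$ be the category of all surjections of algebras with nilpotent kernel, with source and target functors $s$ and $t$. The functor $s$ has a fully faithful left adjoint $A\mapsto\mathrm{id}_A$, so $s^*$ is fully faithful. Such surjections are stable under pullback, so $t$ is a cartesian fibration, with fibers $inf(A)$. Hence right Kan extension along $t$ is computed on the fibers, and $(t_*s^*TC)(A)=\Hy(A,TC)=0$. Since $s^*E\simeq t^*E$, we get
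\[
\Map(E,TC)\simeq\Map(t^*E,s^*TC)\simeq\Map(E,t_*s^*TC)\simeq *.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 5.0]
The sheaf $K^{inf}$ is constant on $inf(A)$. If $TC$ is acyclic, then $\Hy(A,K)\simeq\Hy(A,K^{inf})\simeq K^{inf}(A)$, which is the second assertion. The functor $\Hy$ commutes with products and homotopy fixed points. So by (12) it suffices to show that $THH$ and each $THH^{tC_p}$ are acyclic.

For an algebra $B$ and a $\tilde B$-bimodule $M$, let $\Theta(B,M)$ denote either
\[
THH(\tilde B;M)\qquad\text{or}\qquad THH(\tilde B;M\otimes^L_{\tilde B}\dots\otimes^L_{\tilde B}M)^{tC_p}\quad(p\text{ factors}).
\]
The action of $C_p$ rotates the factors. It is natural in $(B,M)$, and for $M=\tilde B$ it is the restriction of the circle action \cite{LM}. We must show that the map
\[
\Theta(0,k)\to\Hy(A,\Theta(O,\tilde O))\tag{13}
\]
induced by the unit is an equivalence.

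The functor $\Theta$ sends short exact sequences $0\to M'\to M\to M''\to0$ to fibration sequences. In the first case this is clear. In the second, the cyclic tensor power of $M$ has a finite equivariant filtration. Its outer quotients are the cyclic tensor powers of $M'$ and $M''$. The others are induced from the trivial group, and so have zero Tate construction (compare \cite[III.1.1]{NS}).

If $\{M_n\}$ is a pro-zero tower of bimodules, then long enough transition maps of $\{\Theta(P^j_n,M_n)\}$ factor through $\Theta(P^j_n,0)=0$. Therefore $\holim_n\Theta(P^j_n,-)$ sends pro-isomorphisms of towers of bimodules to equivalences.

Let $\tilde B_\epsilon$ be $\tilde B$ with its usual left action and with right action through the augmentation. Consider the exact sequences of bimodules
\begin{gather*}
0\to\Omega^1B\to\tilde B\otimes\tilde B\to\tilde B\to0,\\
0\to\tilde B\otimes B\to\tilde B\otimes\tilde B\to\tilde B_\epsilon\to0.
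\end{gather*}
By Lemma 1.3, for $B=P^j_n$ both kernels receive pro-isomorphisms from $\tilde B\otimes U^j\otimes\tilde B$, natural in $[j]$. Apply Proposition 2.0 to $G(B,L)=\Theta(B,\tilde B\otimes L\otimes\tilde B)$. It shows that $\Theta(O,\Omega^1O)$ and $\Theta(O,\tilde O\otimes O)$ are acyclic. We obtain equivalences
\[
\Hy(A,\Theta(O,\tilde O))\xleftarrow{\ \sim\ }\Hy(A,\Theta(O,\tilde O\otimes\tilde O))\xrightarrow{\ \sim\ }\Hy(A,\Theta(O,\tilde O_\epsilon)),
\]
compatible with the maps from $\Theta(0,k)$.

It remains to see that $\Theta(0,k)\to\Theta(B,\tilde B_\epsilon)$ is an equivalence for every $B$. This can be checked before taking the Tate construction, on underlying spectra. We have $\tilde B_\epsilon\otimes^L_{\tilde B}\tilde B_\epsilon=\tilde B_\epsilon$, so in both cases the map to be checked is $THH(k)\to THH(\tilde B;\tilde B_\epsilon)$. Now $\tilde B_\epsilon=\tilde B\otimes^L_kk$ is induced from the $(k,\tilde B)$-bimodule $k$. The map is therefore the standard equivalence
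\[
THH(k;k\otimes^L_{\tilde B}\tilde B)\simeq THH(\tilde B;\tilde B\otimes_k^Lk)
\]
given by cyclic invariance. Thus (13) is an equivalence.
\end{proof}

\end{document}
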